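\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{res}[theo]{Result}
\newtheorem{cor}[theo]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Structure Theorem for\\
Automorphism Groups of Graphs of Bounded Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohe, Schweitzer and Wiebking proved that the automorphism group of a finite
$K_{h+1}$-minor-free graph is built from abelian groups, symmetric groups and
groups whose order is bounded in terms of~$h$. We give a short proof of their
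theorem.

The main step is a fixed-point theorem: a finite group acting on a connected
$K_{h+1}$-minor-free graph fixes a vertex or has a non-trivial representation
of dimension $O(h^{12})$. We prove it by intersecting random shortest paths.
The structure theorem then follows from Jordan's theorem on finite linear
groups and an induction on the number of vertices. The proof also yields
explicit bounds.
\end{abstract}

\section{Introduction}

Cubic graphs can have any finite group as their automorphism
group~\cite{Frucht}. Graphs that exclude a fixed minor cannot, as Babai showed
in 1974~\cite{Babai74}. Excluding a minor amounts to bounding the
\emph{Hadwiger number}, the largest $h$ for which $K_h$ is a minor. In a survey
from 1981, Babai~\cite{Babai81} made several conjectures on the groups that
remain possible under such a bound. Later work of Babai~\cite{Babai91} and
Thomassen~\cite{Thomassen91,Thomassen92} dealt with vertex-transitive graphs.
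The general case was settled by Grohe, Schweitzer and Wiebking~\cite{GSW}, whose
main theorem is the following.

\begin{res}\label{res:main}
There is a function $f$ such that the automorphism group of every finite
$K_{h+1}$-minor-free graph can be built by direct products, wreath products
with symmetric top groups, and extensions by groups whose non-abelian
composition factors embed into $S_{f(h)}$ (see Theorem~\ref{thm:main}).
\end{res}

They derive it from a theorem on edge-transitive graphs.

\begin{res}\label{res:edge}
If a finite $K_{h+1}$-minor-free graph is connected, edge-transitive and
twin-free, then all non-abelian composition factors of its automorphism group
embed into $S_{f(h)}$ (see Theorem~\ref{thm:edge}).
\end{res}

The proof in~\cite{GSW} passes from a sequence of counterexamples to an infinite
limit graph, which has one, two or infinitely many ends. The three cases call
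for Thomassen's theorems on infinite graphs, Archimedean tilings, the
classification of vertex-transitive maps on the torus and the Klein bottle,
sphere packings, a structure theory of two-ended graphs, and covering maps.
Because of the limit, no bound on $f$ is obtained.

In this paper, we deduce both results from one statement about arbitrary group
actions.

\begin{res}\label{res:fixed}
A finite group acting on a connected $K_{h+1}$-minor-free graph fixes a vertex
or has a non-trivial representation of dimension $O(h^{12})$ (see
Theorem~\ref{thm:fixed}).
\end{res}

The idea is as follows. Take an orbit of least diameter $D$, and suppose $D>0$.
Two random shortest paths with ends in this orbit meet with probability bounded
away from zero, since otherwise a few such paths would form a large complete
minor. Cutting the paths into ten pieces each, we find a vertex $w$ that a
constant fraction of the group moves by less than $D/3$. Products of three such
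elements move $w$ by less than $D$, so they do not exhaust the group. A short
eigenvalue computation turns this into a representation of bounded dimension.

The argument needs no transitivity, no degree bound and no infinite graphs. The
only non-elementary fact that we quote for Results~\ref{res:main}
and~\ref{res:edge} is Jordan's theorem of 1878. If we replace it by a version
due to Nikolov and Pyber, which depends on the classification of finite simple
groups, we get $f(h)=O(h^{24})$. This addresses the question about bounds on $f$
raised in the conclusion of~\cite{GSW}.

Several of our ingredients have earlier sources. Lemma~\ref{lem:minor} is
essentially a special case of a lemma of Biswal, Lee and
Rao~\cite[Section~3]{BLR}, who combine it with random sampling to bound the
congestion of flows in graphs with an excluded minor. Averaging over translates
of a shortest path is familiar from expansion bounds for vertex-transitive
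graphs~\cite{BS}. Lemma~\ref{lem:gowers} is due to Gowers~\cite{Gowers}, in the
form given by Nikolov and Pyber~\cite{NP}. Lee and Makarychev~\cite{LM},
following Kleiner, pass from volume growth in a finite Cayley graph to a small
representation and then to Jordan's theorem; they assume a doubling condition
at all scales. The final induction in Theorem~\ref{thm:main} follows the one
in~\cite[Section~5]{GSW}. Our contribution is Result~\ref{res:fixed} and its use
in place of the analysis of edge-transitive graphs. All lemmas are proved in
full.

\medskip
\noindent\textbf{Structure of the paper.} After fixing notation
(Section~\ref{sec:prelims}), we show that random paths intersect
(Section~\ref{sec:paths}) and prove the fixed-point theorem
(Section~\ref{sec:fixed}). From it we derive the two structure theorems and the
bound on $f$ (Section~\ref{sec:aut}). We close with the consequences for Babai's
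conjectures (Section~\ref{sec:babai}) and some open questions
(Section~\ref{sec:conclusion}).

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs}
All graphs are finite, simple and undirected, and connected graphs are
non-empty. We write $\dist(u,v)$ for the distance between two vertices and
$N(v)$ for the set of neighbors of $v$. A path may consist of a single vertex.
Its \emph{length} is its number of edges, and two paths \emph{meet} if they
share a vertex. A graph is \emph{twin-free} if $N(u)\neq N(v)$ whenever
$u\neq v$, and \emph{edge-transitive} if its automorphism group is transitive on
the edges. For a vertex coloring $\chi$ of $G$, the group of color-preserving
automorphisms is denoted $\Aut(G,\chi)$.

\paragraph{Graph Minors}
A graph has a \emph{$K_{h+1}$-minor} if it contains $h+1$ disjoint connected
vertex sets, any two of which are joined by an edge. Otherwise it is
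\emph{$K_{h+1}$-minor-free}. This property passes to subgraphs and is preserved
when $h$ is increased. We therefore assume $h\geq 2$ throughout.

\paragraph{Groups}
Apart from $\GL_m(\CC)$, all groups are finite. Groups act on graphs from the
right and by automorphisms, and $v^\gamma$ is the image of $v$ under $\gamma$.
For a group $\Delta$ acting on a connected graph, the diameter of the orbit of
$v$ is
\[
  D(v):=\max_{\gamma\in\Delta}\dist(v,v^\gamma).
\]
Thus $D(v)=0$ exactly if $\Delta$ fixes $v$. For $B\subseteq\Delta$ we write
$B^{-1}$ for the set of inverses and $B^3$ for the set of products of three
elements of $B$. A \emph{representation of dimension $m$} is a homomorphism to
$\GL_m(\CC)$. It is \emph{non-trivial} if its image is non-trivial.

\begin{theo}[Jordan~\cite{Jordan}, see {\cite[Theorem~14.12]{Isaacs}}]
\label{thm:jordan}
For every $m$ there is a number $J(m)$ such that each finite subgroup of
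$\GL_m(\CC)$ has an abelian normal subgroup of index at most $J(m)$.
\end{theo}

\paragraph{Restricted Group Classes}
We use the two classes of~\cite{GSW}, both taken up to isomorphism. A finite
group belongs to $\Gamma_d$ if each of its non-abelian composition factors embeds
into the symmetric group $S_d$. By the Jordan--H\"older theorem, $\Gamma_d$ is
closed under normal subgroups, quotients and extensions. The class $\Theta_d$ is
generated from the trivial group by three rules:
\begin{enumerate}
\item if $\Delta,\Delta'\in\Theta_d$, then $\Delta\times\Delta'\in\Theta_d$;
\item if $\Delta\in\Theta_d$ and $t\geq1$, then $\Delta\wr S_t\in\Theta_d$;
\item if $\Psi\trianglelefteq\Delta$, $\Psi\in\Theta_d$ and
      $\Delta/\Psi\in\Gamma_d$, then $\Delta\in\Theta_d$.
\end{enumerate}

\section{Intersecting paths}\label{sec:paths}

This section contains our only use of the excluded minor. Let
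$I:=\{0,\dots,h\}$ and consider ordered pairs $(i,j)$ of distinct elements of
$I$. We call $(i,j)$ and $(k,\ell)$ \emph{unrelated} if $i\neq k$ and
$\{i,j\}\neq\{k,\ell\}$.

\begin{lem}\label{lem:minor}
Let $x_i$ and $y_{ij}=y_{ji}$, for distinct $i,j\in I$, be vertices of a graph
$G$, with repetitions allowed. Let $P_{ij}$ be a path from $x_i$ to $y_{ij}$. If
$P_{ij}$ and $P_{k\ell}$ are disjoint whenever $(i,j)$ and $(k,\ell)$ are
unrelated, then $G$ has a $K_{h+1}$-minor.
\end{lem}

\begin{proof}
Let $i<j$. The path $P_{ji}$ ends on $P_{ij}$. It does not start on $P_{ij}$:
for a third index $k$, the vertex $x_j$ lies on $P_{jk}$, and $(j,k)$ is
unrelated to $(i,j)$. Let $P'_{ji}$ be the longest initial segment of $P_{ji}$
that avoids $P_{ij}$, and put $P'_{ij}:=P_{ij}$. Then $P'_{ij}$ and $P'_{ji}$
contain $x_i$ and $x_j$, respectively. They are disjoint and joined by an edge.

For $i\in I$ let $X_i:=\bigcup_{j\neq i}V(P'_{ij})$. This set is connected, since
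all its paths contain $x_i$, and any two of the sets are joined by an edge. If
$i\neq k$, then either $(i,j)$ and $(k,\ell)$ are unrelated or $(k,\ell)=(j,i)$.
In both cases $P'_{ij}$ and $P'_{k\ell}$ are disjoint. So the $X_i$ are
disjoint.
\end{proof}

We apply the lemma to random vertices of a single orbit.

\begin{lem}\label{lem:paths}
Let $\Delta$ act on a connected $K_{h+1}$-minor-free graph $G$, and let
$v\in V(G)$. Then $G$ contains paths $P$ and $Q$ of length at most $D(v)$ such
that, for uniformly random $\gamma\in\Delta$,
\[
  \Pr\bigl[P^\gamma\text{ meets }Q\bigr]\;\geq\; p:=\frac{2}{h^2(h+1)^2}.
\]
\end{lem}

\begin{proof}
For every $\sigma\in\Delta$ fix a shortest path $R_\sigma$ from $v$ to
$v^\sigma$. Choose uniformly and independently an element $\alpha_i\in\Delta$ for
each $i\in I$ and an element $\beta_{ij}=\beta_{ji}\in\Delta$ for each $2$-subset
$\{i,j\}\subseteq I$. Put
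\[
  \sigma_{ij}:=\beta_{ij}\alpha_i^{-1}
  \qquad\text{and}\qquad
  P_{ij}:=(R_{\sigma_{ij}})^{\alpha_i}.
\]
The path $P_{ij}$ leads from $x_i:=v^{\alpha_i}$ to $y_{ij}:=v^{\beta_{ij}}$. By
Lemma~\ref{lem:minor}, in every outcome two paths with unrelated indices meet.
There are at most $\binom{h(h+1)}{2}\leq 1/p$ ways to choose these indices.
Hence there are fixed unrelated pairs $(i,j)$ and $(k,\ell)$ such that $P_{ij}$
meets $P_{k\ell}$ with probability at least $p$.

As the pairs are unrelated, $(\alpha_i,\beta_{ij},\alpha_k,\beta_{k\ell})$ is
uniformly distributed on $\Delta^4$. The same is then true of
$(\alpha_i,\sigma_{ij},\alpha_k,\sigma_{k\ell})$, its image under a bijection.
Fix values of $\sigma_{ij}$ and $\sigma_{k\ell}$ for which the conditional
probability of meeting is at least $p$, and let $P:=R_{\sigma_{ij}}$ and
$Q:=R_{\sigma_{k\ell}}$. Under this condition $\gamma:=\alpha_i\alpha_k^{-1}$ is
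uniform, and $P^{\alpha_i}$ meets $Q^{\alpha_k}$ if and only if $P^\gamma$
meets~$Q$.
\end{proof}

\section{Group actions without fixed vertices}\label{sec:fixed}

The representation that we are looking for will be an eigenspace of a Cayley
graph.

\begin{lem}[Gowers~\cite{Gowers}, Nikolov and Pyber~\cite{NP}]\label{lem:gowers}
Let $\Delta$ be a group of order $n$, and let $B=B^{-1}$ be a subset of size
$bn>0$ with $B^3\neq\Delta$. Then $\Delta$ has a non-trivial representation of
dimension at most $b^{-3}$.
\end{lem}

\begin{proof}
Let $M$ be the $0$-$1$ matrix indexed by $\Delta$ in which $M_{\gamma\delta}=1$
exactly if $\gamma^{-1}\delta\in B$. It is symmetric, its row sums are $bn$, and
$\tr(M^2)=bn^2$. So $M$ preserves the orthogonal complement
$W\subseteq\RR^\Delta$ of the all-one vector $\one$. Note that $W\neq0$, because
$n\geq2$. Let $\lambda$ be an eigenvalue of $M|_W$ of largest absolute value,
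with eigenspace $U\subseteq W$. Then
\[
  \lambda^2\dim U\leq\tr(M^2)=bn^2 .
\]
The action of $\Delta$ on $\RR^\Delta$ by left multiplication commutes with $M$
and preserves $W$, so it preserves $U$. The resulting representation on $U$ is
non-trivial, since the only invariant vectors in $\RR^\Delta$ are the multiples
of $\one$. It remains to show that $|\lambda|\geq b^2n$.

Pick $\eta\in\Delta\setminus B^3$, and let $x$ and $y$ be the characteristic
vectors of $B$ and $\eta B$. Then $x^TMy=0$, because $\gamma^{-1}\eta\beta\in B$
with $\gamma,\beta\in B$ would give $\eta\in B^3$. Write $x=b\one+x'$ and
$y=b\one+y'$. The vectors $x'$ and $y'$ lie in $W$ and have norm at most
$\sqrt{bn}$. Therefore
\[
  0=x^TMy=b^3n^2+(x')^TMy'\geq b^3n^2-|\lambda|\,bn. \qedhere
\]
\end{proof}

We can now prove the fixed-point theorem. Set
$m(h):=\bigl(50h^2(h+1)^2\bigr)^3$.

\begin{theo}\label{thm:fixed}
Let $\Delta$ act on a connected $K_{h+1}$-minor-free graph $G$. Then $\Delta$
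fixes a vertex or has a non-trivial representation of dimension at most $m(h)$.
\end{theo}

\begin{proof}
Suppose that no vertex is fixed. Choose $v\in V(G)$ so that $D:=D(v)$ is as small
as possible. Then $D\geq1$, and $s:=\lceil D/9\rceil$ satisfies
\[
  9(s-1)<D \qquad\text{and}\qquad D+1\leq 10s .
\]
Take $P$ and $Q$ from Lemma~\ref{lem:paths}. Each of them has at most $10s$
vertices, so its vertex set can be partitioned into at most ten subpaths of
length at most $s-1$. For one such subpath $P'$ of $P$ and one such subpath $Q'$
of $Q$, the set
\[
  A:=\{\alpha\in\Delta\mid (P')^\alpha\text{ meets }Q'\}
\]
has size at least $\frac{p}{100}|\Delta|$.

Fix a vertex $w$ of $P'$ and let $\|\gamma\|:=\dist(w,w^\gamma)$. Since $\Delta$
preserves distances, we have $\|\gamma^{-1}\|=\|\gamma\|$ and
$\|\gamma\delta\|\leq\|\gamma\|+\|\delta\|$. Define
\[
  B:=\{\gamma\in\Delta\mid \|\gamma\|\leq 3(s-1)\},
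\]
and note that $B=B^{-1}$. For $\alpha,\beta\in A$ we can walk from $w^\alpha$ to
$w^\beta$ along $(P')^\alpha$, then $Q'$, and then $(P')^\beta$. This shows that
\[
  \|\alpha\beta^{-1}\|=\dist(w^\alpha,w^\beta)\leq3(s-1).
\]
So $B$ contains a translate of $A$, and $|B|\geq\frac{p}{100}|\Delta|$.

On the other hand, every $\gamma\in B^3$ satisfies
$\|\gamma\|\leq9(s-1)<D\leq D(w)$, where the last inequality is the minimality
of $D$. Some element of $\Delta$ moves $w$ by distance $D(w)$, and hence
$B^3\neq\Delta$. Lemma~\ref{lem:gowers} now gives a non-trivial representation
of dimension at most $(100/p)^3=m(h)$.
\end{proof}

\section{Automorphism groups}\label{sec:aut}

Let $f(h)$ be the least $d\geq1$ such that all finite subgroups of
$\GL_{m(h)}(\CC)$ lie in $\Gamma_d$. This number exists: by
Theorem~\ref{thm:jordan}, the non-abelian composition factors of these groups
have order at most $J(m(h))$, and so they embed into $S_{J(m(h))}$.

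\begin{lem}\label{lem:orbit}
Let $\Delta$ act on a connected $K_{h+1}$-minor-free graph $G$. Then there is an
orbit $O\subseteq V(G)$ on which $\Delta$ induces a group in $\Gamma_{f(h)}$.
\end{lem}

\begin{proof}
Let $d:=f(h)$. If two normal subgroups $\Psi_1,\Psi_2$ of a group have quotients
in $\Gamma_d$, then so does their intersection, because
$\Psi_1/(\Psi_1\cap\Psi_2)\cong\Psi_1\Psi_2/\Psi_2$. Thus every group $\Lambda$
has a unique smallest normal subgroup $\rho(\Lambda)$ with quotient in
$\Gamma_d$. By uniqueness, this subgroup is characteristic.

Let $\Psi:=\rho(\Delta)$. The group $\rho(\Psi)$ is normal in $\Delta$, and
$\Delta/\rho(\Psi)\in\Gamma_d$ by closure under extensions. Hence
$\rho(\Psi)=\Psi$, which means that $\Psi$ has no non-trivial quotient in
$\Gamma_d$. By the definition of $f(h)$, it has no non-trivial representation of
dimension at most $m(h)$. So $\Psi$ fixes a vertex $v$, by
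Theorem~\ref{thm:fixed}. Being normal in $\Delta$, it fixes every vertex of the
$\Delta$-orbit $O$ of $v$. The group induced on $O$ is therefore a quotient of
$\Delta/\Psi\in\Gamma_d$.
\end{proof}

\subsection{Edge-transitive graphs}

\begin{theo}\label{thm:edge}
If $G$ is connected, $K_{h+1}$-minor-free, edge-transitive and twin-free, then
$\Aut(G)\in\Gamma_{f(h)}$.
\end{theo}

\begin{proof}
We may assume that $G$ has an edge. Apply Lemma~\ref{lem:orbit} to $\Aut(G)$.
Some edge has an end in the resulting orbit $O$, and so every edge does. Thus
$N(u)\subseteq O$ for all vertices $u\notin O$. If an automorphism $\gamma$ fixes
$O$ pointwise, then $N(u^\gamma)=N(u)$ for these vertices, and $u^\gamma=u$
because $G$ is twin-free. So $\Aut(G)$ acts faithfully on $O$.
\end{proof}

\subsection{Arbitrary graphs}

\begin{theo}\label{thm:main}
The automorphism group of every $K_{h+1}$-minor-free graph lies in
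$\Theta_{f(h)}$.
\end{theo}

\begin{proof}
We show by induction on $|V(G)|$ that $\Delta:=\Aut(G,\chi)$ lies in
$\Theta_{f(h)}$ for every $K_{h+1}$-minor-free graph $G$ and every vertex
coloring $\chi$. For the graph without vertices, $\Delta$ is trivial.

\medskip\noindent\textit{Case 1: $G$ is disconnected.}
Let $(G_1,\chi_1),\dots,(G_k,\chi_k)$ represent the isomorphism types of the
colored components, and let $t_i$ be the number of components of type $i$. Then
\[
  \Delta\cong\prod_{i=1}^k\bigl(\Aut(G_i,\chi_i)\wr S_{t_i}\bigr).
\]
This group lies in $\Theta_{f(h)}$ by the induction hypothesis and Rules~1
and~2.

\medskip\noindent\textit{Case 2: $G$ is connected.}
Let $O$ be an orbit as in Lemma~\ref{lem:orbit}, and let
$\Psi\trianglelefteq\Delta$ be its pointwise stabilizer. Then
$\Delta/\Psi\in\Gamma_{f(h)}$. Color the graph $G-O$ by
$\chi'(u):=(\chi(u),N(u)\cap O)$, with neighborhoods taken in $G$. A permutation
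of $V(G)$ that fixes $O$ pointwise lies in $\Delta$ if and only if its
restriction to $G-O$ is an automorphism preserving $\chi'$. Hence
$\Psi\cong\Aut(G-O,\chi')$, which lies in $\Theta_{f(h)}$ by the induction
hypothesis. Rule~3 gives $\Delta\in\Theta_{f(h)}$.
\end{proof}

\subsection{A polynomial bound}

The proofs of Results~\ref{res:main}--\ref{res:fixed} are now complete. To bound
$f$, we quote a quantitative form of Jordan's theorem, whose proof uses the
classification of finite simple groups.

\begin{theo}[Nikolov and Pyber~\cite{NP}]\label{thm:np}
Every finite subgroup of $\GL_m(\CC)$ has a permutation representation of degree
at most $10^{10}m^2$ with abelian kernel.
\end{theo}

\begin{cor}\label{cor:bound}
We have $f(h)\leq10^{10}m(h)^2=O(h^{24})$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:np}, it suffices to recall why subgroups of $S_d$ lie in
$\Gamma_d$. Suppose that $\Lambda\leq S_d$ maps onto a simple group $\Sigma$. In
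the chain of pointwise stabilizers of $\{1,\dots,i\}$ in $\Lambda$, for
$i=0,\dots,d$, each group has index at most $d$ in the previous one. The first
member that does not map onto $\Sigma$ thus maps to a proper subgroup of index at
most $d$. The action on its cosets embeds $\Sigma$ into $S_d$.
\end{proof}

\section{Babai's conjectures}\label{sec:babai}

Theorem~\ref{thm:main} implies Babai's conjecture on composition factors and his
subcontraction conjecture~\cite{Babai81}. We include the deduction, which is the
one of~\cite{GSW}.

\begin{cor}
Let $G$ be a $K_{h+1}$-minor-free graph.
\begin{enumerate}
\item Each composition factor of $\Aut(G)$ is cyclic, is alternating, or embeds
      into $S_{f(h)}$.
\item If $\Aut(G)$ is a non-abelian simple group, then it embeds into
      $S_{f(h)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Both statements hold for every group in $\Theta_{f(h)}$, by induction on its
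construction. For the first one, Rules~1--3 only add composition factors of
symmetric groups and of groups in $\Gamma_{f(h)}$. For the second one, a
non-abelian simple group is not a direct product of two non-trivial groups. Nor
is it a wreath product with top group $S_t$ for $t\geq2$, since these have a
quotient of order~$2$. If it arises by Rule~3, then it equals $\Psi$ or lies in
$\Gamma_{f(h)}$.
\end{proof}

A third conjecture of Babai concerns automorphism groups whose order has no small
prime factor. It is proved in~\cite[Section~6]{GSW} by a separate argument that
does not use the structure theorem, and we do not treat it here.

\section{Conclusion}\label{sec:conclusion}

We obtained the structure of automorphism groups of graphs of bounded Hadwiger
number from a fixed-point theorem, in which the excluded minor serves only to
make two random paths meet.

We have not tried to optimize the exponents. For $h\geq6$, the alternating group
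$A_h$ acting on $K_h$ shows that the dimension bound in Theorem~\ref{thm:fixed}
cannot be smaller than $h-1$. The same graph shows that $f(h)$ in
Theorem~\ref{thm:edge} cannot be replaced by anything smaller than $h$. It would
be interesting to know whether linear bounds hold in these two theorems. One may
also ask for a polynomial bound on $f$ that avoids the classification of finite
simple groups.

\end{document}
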